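\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{assum}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\bH}{\mathbb H}
\newcommand{\bS}{\mathbb S}
\newcommand{\bR}{\mathbb R}
\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Harnack inequalities under horo-convexity]{Harnack inequalities for horo-convex curvature flows in hyperbolic space and in the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove differential Harnack inequalities for contracting curvature flows in hyperbolic space. They hold for closed, strictly horo-convex hypersurfaces moving by any positive power of a monotone, homogeneous, inverse concave curvature function. In particular, Hamilton's inequality for the mean curvature flow holds in this class, with an additional positive term, while we show that it fails for solutions that are only strictly convex. The additional term yields speed bounds that do not depend on the initial hypersurface.

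Through the conformal identification of hyperbolic space with a hemisphere, the same method gives a Harnack inequality for horo-convex hypersurfaces in the sphere. It applies to the same speeds, including the Gauss curvature.
\end{abstract}

\maketitle

\section{Introduction and main results}

Differential Harnack inequalities compare the speed of a curvature flow at different points of space-time. They are a basic tool in the study of singularities and ancient solutions. Their proofs rest on exact cancellations, which are easily destroyed by the curvature of the ambient space.

The prototype is Hamilton's inequality \cite{Ham}. It states that closed, strictly convex solutions of the Euclidean mean curvature flow satisfy
\begin{equation}\label{eq:Hamilton}
\partial_tH-h^{-1}(\nabla H,\nabla H)+\frac{H}{2t}\geq0,
\end{equation}
where $h$ is the second fundamental form. Chow \cite{Chow} treated powers of the Gauss curvature. Andrews \cite{And94} used the Gauss map to cover, among others, all speeds $F^\alpha$ with $F$ inverse concave and $\alpha>0$. The constant $1/2$ is then replaced by $\alpha/(\alpha+1)$.

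Much less is known in the other space forms. In the sphere, Harnack inequalities were found by Bryan and Louie \cite{BL} for curves and by Bryan and Ivaki \cite{BI} for the mean curvature flow. Bryan, Ivaki and Scheuer \cite{BIS1} extended them to $F^\alpha$ with $F$ \emph{convex} and $0<\alpha\leq1$. In \cite{BIS2} they treated further ambient spaces of nonnegative curvature and some Lorentzian ones. In hyperbolic space they obtained ``pseudo-Harnack'' inequalities for \emph{expanding} flows, by duality. These works leave open whether contracting flows in hyperbolic space satisfy a Harnack inequality, and we know of no such result even for the mean curvature flow. In the sphere they do not cover speeds such as the Gauss curvature.

Our approach comes from the work of Albert-Nicl\`os, Cabezas-Rivas and Pan \cite{ACP} on constrained flows. They pair the spherical horo-convexity of Pan and Scheuer \cite{PS} with the radial weight $\cos r$ of Cabezas-Rivas and Scheuer \cite{CS}. They also observe that this weight is the conformal factor which turns spherical into hyperbolic horo-convexity. We build the Harnack expression from the same two objects: $h$ is replaced by the horo-convexity tensor and, in the sphere, the speed is divided by the radial weight. In both geometries the flow then becomes a scalar equation for the horospherical support function, and this equation is convex up to terms that we can control.

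Let $M$ be a closed connected manifold of dimension $n\geq1$. By a \emph{solution} we mean a smooth family $x$ of immersions of $M$ into $\bH^{n+1}$ or $\bS^{n+1}$, defined for $t\in[0,T)$, which has positive principal curvatures $\kappa=(\kappa_1,\dots,\kappa_n)$ with respect to the unit normal $\nu$ and satisfies
\begin{equation}\label{eq:flow}
\partial_tx=-f\nu,\qquad f=F(\kappa)^\alpha,\qquad\alpha>0.
\end{equation}
We write $M_t$ for the hypersurface at time $t$. In the sphere we fix an origin $\mathcal O$, denote by $r$ the distance from $\mathcal O$, and set
\[
\phi=\sin r,\qquad\phi'=\cos r,\qquad u=\langle\phi\,\partial_r,\nu\rangle,\qquad\bS^{n+1}_+=\{r<\pi/2\}.
\]
A hypersurface is \emph{strictly horo-convex} if the tensor
\begin{equation}\label{eq:S}
S:=\begin{cases}
h-g&\text{in }\bH^{n+1},\\
\phi'h-(1-u)g&\text{in }\bS^{n+1}_+
\end{cases}
\end{equation}
is positive definite. Here $g$ is the induced metric.

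\begin{assum}\label{ass:F}
$F$ is a smooth, positive, symmetric function on the cone $\Gamma_+=\{\kappa\in\bR^n:\kappa_i>0\text{ for all }i\}$, and
\begin{enumerate}
\item[(a)] $\partial F/\partial\kappa_i>0$ for every $i$;
\item[(b)] $F$ is homogeneous of degree one;
\item[(c)] $F$ is inverse concave, that is, $F_*(\tau):=F(\tau_1^{-1},\dots,\tau_n^{-1})^{-1}$ is concave on $\Gamma_+$.
\end{enumerate}
We put $f_0:=F(1,\dots,1)^\alpha$. This is the speed of a horosphere in $\bH^{n+1}$.
\end{assum}

Examples are the quotients $(\sigma_k/\sigma_l)^{1/(k-l)}$, $0\leq l<k\leq n$, of elementary symmetric polynomials, and all convex $F$ satisfying (a) and (b); see \cite{And07}. Our main result is the following.

\begin{thm}\label{thm:H}
Let $F$ satisfy Assumption~\ref{ass:F}, and let $x$ be a solution of \eqref{eq:flow} in $\bH^{n+1}$ with $M_0$ strictly horo-convex. Then, for every $t\in(0,T)$,
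\begin{enumerate}
\item[{\rm(a)}] $M_t$ is strictly horo-convex;
\item[{\rm(b)}] with $\gamma=\max\{\frac12,\frac{\alpha}{\alpha+1}\}$, we have
\begin{equation}\label{eq:HarnackH}
\partial_tf-S^{-1}(\nabla f,\nabla f)+\frac{\gamma}{t}f\geq\frac12f(f-f_0);
\end{equation}
\item[{\rm(c)}] if $f=H$, then
\begin{equation}\label{eq:HarnackMCF}
\partial_tH-S^{-1}(\nabla H,\nabla H)+\frac{n(H-n)}{e^{2nt}-1}\geq H(H-n).
\end{equation}
\end{enumerate}
\end{thm}

We have $S^{-1}\geq h^{-1}$, $f>f_0$ and $n/(e^{2nt}-1)\leq1/(2t)$. Hence Hamilton's inequality \eqref{eq:Hamilton} holds unchanged for horo-convex solutions in hyperbolic space, and so does Andrews' inequality for $\alpha\geq1$. For $\alpha<1$ our constant $1/2$ is larger than the Euclidean one. Horo-convexity cannot be relaxed to convexity: for $n\geq2$, Proposition~\ref{prop:example} gives a strictly convex solution with bounded curvature on which the left-hand side of \eqref{eq:Hamilton} tends to $-\infty$ at a positive time.

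In the sphere the inequality concerns the weighted speed.

\begin{thm}\label{thm:S}
Let $F$ satisfy Assumption~\ref{ass:F}, and let $x$ be a solution of \eqref{eq:flow} in $\bS^{n+1}$. Suppose that $M_0\subset\{r\leq r_0\}$ for some $r_0<\pi/2$ and that $M_0$ is strictly horo-convex. Then, for every $t\in(0,T)$,
\begin{enumerate}
\item[{\rm(a)}] $M_t$ lies in $\{r\leq r_0\}$ and is strictly horo-convex;
\item[{\rm(b)}] the function $w=f/\phi'$ satisfies
\begin{equation}\label{eq:HarnackS}
\partial_tw-(\phi')^2S^{-1}(\nabla w,\nabla w)+\Big(\frac{\gamma}{t}+kf_0\Big)w\geq w^2,
\end{equation}
where $\gamma>0$ and $k\geq0$ depend only on $\alpha$ and $r_0$;
\item[{\rm(c)}] if $\alpha=1$, one can take $k=0$ and $\gamma=\max\big\{\frac12,\frac{\sin^2r_0}{1-\sin r_0}\big\}$.
\end{enumerate}
\end{thm}

Compared with \cite{BIS1,BIS2}, Theorem~\ref{thm:S} removes both the convexity of $F$ and the restriction $\alpha\leq1$. In exchange it requires horo-convexity, and its constants depend on $r_0$. For $r_0\leq\pi/6$, part (c) has the Euclidean constant $1/2$.

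The right-hand sides above are quadratic in the speed. This leads to bounds in which the shape of the initial hypersurface does not appear.

\begin{cor}\label{cor:speed}
In the situation of Theorem~\ref{thm:H}, with $T<\infty$,
\[
f-f_0\leq\frac{2\gamma}{t}+\frac{f_0}{e^{f_0(T-t)/2}-1}.
\]
If $f=H$, then for every $i$
\[
0<\kappa_i-1\leq H-n\leq\frac{n}{e^{2nt}-1}+\frac{n}{e^{n(T-t)}-1}.
\]
In the situation of Theorem~\ref{thm:S}, with $T<\infty$, we have $w\leq\gamma/t+kf_0+1/(T-t)$.
\end{cor}

Let us outline the proof. We follow Andrews \cite{And94} in writing the flow as a scalar equation and differentiating it twice in time. In place of the Euclidean support function we use the horospherical one, developed by Espinar, G\'alvez and Mira \cite{EGM} and by Andrews, Chen and Wei \cite{ACW}. If $s$ denotes its exponential, the curvature is determined by $s$, by the linear expression $D^2s+sI$, and by one nonlinear first-order quantity $V$. In the hemisphere $V=1/\phi'$. The main point is that $V$ is a \emph{convex} function of $(s,Ds)$ and enters the equation with the favorable sign.

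The second ingredient is an algebraic inequality. Shifting the curvature by that of a horosphere improves inverse concavity by a definite amount. In hyperbolic space this gain, together with the convexity of $V$, absorbs the terms produced by the ambient curvature. In the sphere, the radial weight makes the equation for $\alpha=1$ jointly convex in $(s,Ds,D^2s)$.

Section~\ref{sec:prelim} describes the conformal model and the support function, and proves the algebraic inequality. Section~\ref{sec:evol} contains the scalar equation and its variations. Horo-convexity is shown to be preserved in Section~\ref{sec:pres}. The Harnack inequalities are proved in Section~\ref{sec:harnack}. Section~\ref{sec:cons} contains their consequences and the convex counterexample.

\section{Notation, conventions and preliminaries}\label{sec:prelim}

\subsection{Geometric conventions}
We set $h(Y,Z)=\langle\overline\nabla_Y\nu,Z\rangle$ and denote by $A=g^{-1}h$ the Weingarten operator. The expression $S^{-1}(\nabla\eta,\nabla\zeta)$ is the inverse of the bilinear form $S$ evaluated on $d\eta$ and $d\zeta$. The symbol $\partial_t$ always refers to the normal parametrization \eqref{eq:flow}.

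A symmetric function on $\Gamma_+$ is identified with a function of positive definite symmetric matrices. Smoothness and concavity are inherited, and the derivative at a diagonal matrix is the diagonal matrix of partial derivatives; see \cite[Section~2.1]{Ger} and \cite[Section~5]{And07}.

\subsection{The conformal model}
We realize $\bH^{n+1}$ as the hyperboloid
\[
\{X=(X',V)\in\bR^{n+1}\times\bR:\ \langle X,X\rangle:=|X'|^2-V^2=-1,\ V>0\}.
\]
The map $X\mapsto(X'/V,1/V)$ identifies it with $\bS^{n+1}_+$. Under this identification
\[
\phi'=1/V,\qquad\bar g_{\bH}=(\phi')^{-2}\bar g_{\bS}.
\]
A hypersurface of the hemisphere is thus also a hypersurface of $\bH^{n+1}$, and we mark its hyperbolic data with the subscript $\bH$. We have $\nu_{\bH}=\phi'\nu$ and $\partial_\nu\phi'=-u$. The conformal transformation law for the Weingarten operator gives, as noted in \cite[Section~2.2]{ACP},
\begin{equation}\label{eq:conf}
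A_{\bH}=\phi'A+uI,\qquad h_{\bH}-g_{\bH}=(\phi')^{-2}S.
\end{equation}
For a hypersurface of $\bH^{n+1}$ the subscript has no effect. In both geometries, strict horo-convexity means $A_{\bH}>I$, and \eqref{eq:flow} reads
\begin{equation}\label{eq:w}
\partial_tX=-w\nu_{\bH},\qquad
w:=\begin{cases}f&\text{in }\bH^{n+1},\\ f/\phi'&\text{in }\bS^{n+1}_+.\end{cases}
\end{equation}

\subsection{The horospherical support function}
The vector $X-\nu_{\bH}$ is null and future directed. We can therefore define $s:M\to(0,\infty)$ and $\theta:M\to\bS^n$ by
\begin{equation}\label{eq:gauss}
X-\nu_{\bH}=s^{-1}\ell,\qquad\ell=(\theta,1).
\end{equation}
Part (a) of the next lemma is known \cite{EGM,ACW}. We include the proof to fix the signs.

\begin{lemma}[Curvature in terms of $s$]\label{lem:support}
Suppose that $A_{\bH}>I$. Then $\theta$ is a covering map. Let $\sigma$ be the pull-back of the round metric by $\theta$, let $D$ be its connection, and put $R:=D^2s+sI$, regarded as an endomorphism by means of $\sigma$.
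\begin{enumerate}
\item[{\rm(a)}] We have
\[
V=\frac{1+s^2+|Ds|^2}{2s},\qquad(A_{\bH}-I)^{-1}=s(R-VI).
\]
\item[{\rm(b)}] In the hemisphere,
\[
1-u=\frac1{sV},\qquad A=s^{-1}\big(I+V(R-VI)^{-1}\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\psi=X-\nu_{\bH}$, so that $d\psi=-dX\circ(A_{\bH}-I)$. Since $\ell$ is null, $\langle d\psi,d\psi\rangle=s^{-2}|d\theta|^2$. Hence $\theta$ is a local diffeomorphism, thus a covering, and
\begin{equation}\label{eq:sigma}
\sigma=s^2g_{\bH}\big((A_{\bH}-I)\,\cdot\,,(A_{\bH}-I)\,\cdot\,\big).
\end{equation}
From \eqref{eq:gauss} we get $\langle X,\ell\rangle=-s$ and $\langle dX,\ell\rangle=0$. So $D_is=-\langle X,D_i\ell\rangle$, and
\[
X'=(V-s)\theta-d\theta(Ds).
\]
Inserting this into $|X'|^2=V^2-1$ gives the formula for $V$. Next we use $D_iD_j\ell=-\sigma_{ij}(\theta,0)$ and $\ell=s\psi$ to obtain
\[
D_iD_js=-\langle D_iX,D_j\ell\rangle+(V-s)\sigma_{ij}
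=s(h_{\bH}-g_{\bH})_{ij}+(V-s)\sigma_{ij}.
\]
Raising an index with \eqref{eq:sigma} completes (a).

The last component of \eqref{eq:gauss} is $1/s=V-\partial_{\nu_{\bH}}V$. In the hemisphere $\partial_{\nu_{\bH}}V=\phi'\partial_\nu(1/\phi')=uV$, which gives the first identity in (b). By \eqref{eq:conf},
\[
A=V(A_{\bH}-I)+V(1-u)I,
\]
and the second identity follows from (a).
\end{proof}

\subsection{Inverse concavity after a shift}
For positive definite symmetric matrices $B$ we define $\Phi$, the symmetric matrix $P$ and the number $m$ by
\begin{equation}\label{eq:Phi}
\Phi(B):=F(I+B^{-1})^\alpha,\qquad d\Phi[E]=-\tr(PE),\qquad m:=\tr\big(P(I+B)\big).
\end{equation}
The term $2/m$ in the following lemma is the gain due to the shift.

\begin{lemma}\label{lem:algebra}
The matrix $P$ is positive definite, and for every symmetric matrix $E$
\begin{equation}\label{eq:convex}
d^2\Phi[E,E]\geq\Big(\frac{\alpha+1}{\alpha\,\Phi}+\frac2m\Big)\big(d\Phi[E]\big)^2.
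\end{equation}
Moreover, if $\lambda$ is the largest eigenvalue of $I+B^{-1}$, then
\begin{equation}\label{eq:m}
\Phi-f_0\leq\Phi\log(\Phi/f_0)\leq m\leq\alpha\lambda\Phi.
\end{equation}
\end{lemma}

\begin{proof}
Put $J=(I+B)^{-1}$ and $\tau=I-J=(I+B^{-1})^{-1}$. Then $\Phi=G^{-\alpha}$ with $G=F_*(\tau)$. Let $\Pi$ be the gradient of $F_*$ at $\tau$. It is positive definite by Assumption~\ref{ass:F}\,(a).

Along the line $B+\varepsilon E$ we have $\tau'=JEJ$ and $\tau''=-2JEJEJ$. Since $F_*$ is concave,
\[
G'=\tr(\Pi JEJ),\qquad G''\leq-2\tr(\Pi JEJEJ).
\]
The first formula shows that
\[
P=\alpha G^{-\alpha-1}J\Pi J>0,\qquad m=\alpha G^{-\alpha-1}\tr(\Pi J).
\]
The Cauchy--Schwarz inequality for the matrices $\Pi^{1/2}J^{1/2}$ and $J^{1/2}EJ\Pi^{1/2}$ gives
\[
(G')^2\leq\tr(\Pi J)\tr(\Pi JEJEJ).
\]
Therefore
\[
\Phi''=\alpha(\alpha+1)G^{-\alpha-2}(G')^2-\alpha G^{-\alpha-1}G''
\geq\frac{\alpha+1}{\alpha}\frac{(\Phi')^2}{\Phi}+\frac{2(\Phi')^2}{m},
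\]
which is \eqref{eq:convex}.

Concavity also gives $\tr(\Pi J)=\tr(\Pi(I-\tau))\geq F_*(I)-G$. Hence
\[
\frac m\Phi\geq\alpha\Big(\frac{F_*(I)}G-1\Big)\geq\alpha\log\frac{F_*(I)}G=\log\frac\Phi{f_0}\geq1-\frac{f_0}\Phi.
\]
Finally, $J\leq I\leq\lambda\tau$ and Euler's identity yield $\tr(\Pi J)\leq\lambda G$. This is the upper bound in \eqref{eq:m}.
\end{proof}

\section{The scalar equation and its variations}\label{sec:evol}

In this section we consider a solution on a time interval on which it is strictly horo-convex. In the spherical case we also assume $r\leq r_0<\pi/2$.

\begin{lemma}[Scalar equation]\label{lem:scalar}
After composing $x$ with a family of diffeomorphisms of $M$, the map $\theta$ is independent of time. If a dot denotes the time derivative in this parametrization, then
\begin{equation}\label{eq:dot}
\dot w=\partial_tw-(h_{\bH}-g_{\bH})^{-1}(\nabla w,\nabla w).
\end{equation}
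Moreover, $\dot s=-sw=-\G$, where $\G=\G(s,Ds,D^2s)$ is given by
\begin{align}
\G&=s\,\Phi(B),&B&=s(R-VI)&&\text{in }\bH^{n+1},\label{eq:GH}\\
\G&=s^{1-\alpha}V\,\Phi(B),&B&=V^{-1}R-I&&\text{in }\bS^{n+1}_+.\label{eq:GS}
\end{align}
\end{lemma}

\begin{proof}
Let $\nabla^{\bH}$ be the gradient of $g_{\bH}$. Under \eqref{eq:w} we have $\partial_t\nu_{\bH}=dX(\nabla^{\bH}w)-wX$. Thus $\psi=X-\nu_{\bH}$ satisfies
\[
\partial_t\psi=w\psi-dX(\nabla^{\bH}w).
\]
Reparametrize by the flow of the vector field $-(A_{\bH}-I)^{-1}\nabla^{\bH}w$. This gives \eqref{eq:dot}. Since $d\psi=-dX\circ(A_{\bH}-I)$, it also gives $\dot\psi=w\psi$, that is, $\dot\theta=0$ and $\dot s=-sw$. By Lemma~\ref{lem:support}, $A=I+B^{-1}$ in $\bH^{n+1}$ and $A=s^{-1}(I+B^{-1})$ in the hemisphere. The formulas for $\G$ follow from the homogeneity of $F$.
\end{proof}

By \eqref{eq:conf} and \eqref{eq:dot}, the first two terms of each Harnack inequality in the introduction add up to $\dot w$. From now on we use the parametrization of Lemma~\ref{lem:scalar}, so $\sigma$ and $D$ do not depend on time.

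Given a function $\omega$, we denote by $\delta$ and $\delta^2$ the first and second derivatives at $\varepsilon=0$ along the straight line $(1+\varepsilon\omega)s$. Since $R$ is linear in $s$, we have $\delta^2R=0$.

\begin{lemma}[Convexity of $V$]\label{lem:V}
We have
\begin{equation}\label{eq:dV}
\delta V=\Big(V-\frac1s\Big)\omega+\langle Ds,D\omega\rangle,\qquad
s\,\delta^2V=\omega^2+s^2|D\omega|^2,
\end{equation}
and $(\delta V)^2\leq(V^2-1)\,s\,\delta^2V$.
\end{lemma}

\begin{proof}
The function $V$ associated with $(1+\varepsilon\omega)s$ is
\[
(1+\varepsilon\omega)\frac{s^2+|Ds|^2}{2s}+\varepsilon\langle Ds,D\omega\rangle
+\frac{1+\varepsilon^2s^2|D\omega|^2}{2s(1+\varepsilon\omega)}.
\]
Expanding in $\varepsilon$ gives \eqref{eq:dV}. The inequality follows from the Cauchy--Schwarz inequality and the identity $(V-1/s)^2+|Ds|^2/s^2=V^2-1$.
\end{proof}

\begin{lemma}[Second variation in hyperbolic space]\label{lem:varH}
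For $\G$ as in \eqref{eq:GH},
\[
s^{-1}\delta^2\G=d^2\Phi[\delta B,\delta B]+4\omega\,\delta\Phi+\tr\big(P(2B+I)\big)\omega^2+s^2(\tr P)|D\omega|^2.
\]
\end{lemma}

\begin{proof}
Since $s\,\delta(R-VI)=\delta B-\omega B$, Lemma~\ref{lem:V} gives
\[
\delta^2B=2\omega\,\delta B-2\omega^2B-(\omega^2+s^2|D\omega|^2)I.
\]
Insert this into $\delta^2\Phi=d^2\Phi[\delta B,\delta B]-\tr(P\,\delta^2B)$, and use $\delta\Phi=-\tr(P\,\delta B)$ and $s^{-1}\delta^2\G=\delta^2\Phi+2\omega\,\delta\Phi$.
\end{proof}

\begin{lemma}[Second variation in the sphere]\label{lem:varS}
Let $\G$ be as in \eqref{eq:GS}, and put $q=\delta\G/\G$ and $\varrho=1-\sin r_0$.
\begin{enumerate}
\item[{\rm(a)}] There are $\gamma>0$ and $k_1\geq0$, depending only on $\alpha$ and $r_0$, such that
\[
\frac{\delta^2\G}{\G}\geq\frac{q^2}{\gamma}+\Big(\frac{\varrho\,m}{2\Phi}-k_1\Big)\omega^2.
\]
\item[{\rm(b)}] If $\alpha=1$, then $\delta^2\G/\G\geq q^2/\gamma$ with $\gamma=\max\{\frac12,\varrho^{-1}\sin^2r_0\}$.
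\end{enumerate}
\end{lemma}

\begin{proof}
Differentiating $V(I+B)=R$ twice gives
\[
V\delta^2B+2\,\delta V\,\delta B=-(I+B)\,\delta^2V.
\]
The mixed terms in $\delta^2(V\Phi)$ therefore cancel, and
\begin{equation}\label{eq:persp}
\delta^2(V\Phi)=V\,d^2\Phi[\delta B,\delta B]+(\Phi+m)\,\delta^2V.
\end{equation}
Set
\[
q_1=\frac{\delta V}V,\qquad q_2=\frac{\delta\Phi}\Phi,\qquad c=\frac{\delta^2V}V,\qquad\eta=\frac m\Phi.
\]
Then $q=q_1+q_2+(1-\alpha)\omega$. The factor $s^{1-\alpha}$ contributes to $\delta^2\G/\G$ the terms
\[
2(1-\alpha)\omega(q_1+q_2)-\alpha(1-\alpha)\omega^2=2(1-\alpha)\omega q-(1-\alpha)(2-\alpha)\omega^2.
\]
With \eqref{eq:persp} and \eqref{eq:convex} we obtain
\begin{equation}\label{eq:master}
\frac{\delta^2\G}{\G}\geq\Big(\frac{\alpha+1}\alpha+\frac2\eta\Big)q_2^2+(1+\eta)c
+2(1-\alpha)\omega q-(1-\alpha)(2-\alpha)\omega^2.
\end{equation}
Since $1/(sV)=1-u\geq\varrho$ and $1-V^{-2}=\sin^2r$, Lemma~\ref{lem:V} shows that
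\begin{equation}\label{eq:c}
c\geq\varrho\,\omega^2,\qquad c\,\sin^2r_0\geq\varrho\,q_1^2.
\end{equation}

If $\alpha=1$ and $\gamma$ is as in (b), then $2\geq1/\gamma$ and $c\geq q_1^2/\gamma$. So \eqref{eq:master} and the Cauchy--Schwarz inequality give
\[
\frac{\delta^2\G}{\G}\geq\frac{1+\eta}{\gamma}\Big(\frac{q_2^2}\eta+q_1^2\Big)\geq\frac{(q_1+q_2)^2}\gamma,
\]
which proves (b).

For (a), put $\gamma=2+4\varrho^{-1}\big(1+(1-\alpha)^2\big)$. By \eqref{eq:c} we have $c\geq\frac\varrho2(q_1^2+\omega^2)$. Hence the first two terms on the right of \eqref{eq:master} are at least
\[
q_2^2+\frac\varrho2(q_1^2+\omega^2)+\frac{\varrho\eta}2\omega^2\geq\frac{2q^2}\gamma+\frac{\varrho\eta}2\omega^2,
\]
again by the Cauchy--Schwarz inequality. Moreover,
\[
2(1-\alpha)\omega q\geq-q^2/\gamma-\gamma(1-\alpha)^2\omega^2.
\]
This proves (a) with $k_1=\gamma(1-\alpha)^2+|(1-\alpha)(2-\alpha)|$.
\end{proof}

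We now introduce the linearized operator
\begin{equation}\label{eq:L}
L\omega:=s^{-1}\big((s\omega)^{\textstyle\cdot}+\delta\G\big)=\dot\omega-w\omega+s^{-1}\delta\G.
\end{equation}

\begin{lemma}[Evolution equations]\label{lem:L}
The operator $L$ has the following properties.
\begin{enumerate}
\item[{\rm(a)}] It has the form $L\omega=\dot\omega-a^{ij}D_iD_j\omega-v^iD_i\omega-N\omega$ with $(a^{ij})>0$. In $\bH^{n+1}$,
\[
a=s^2P,\qquad N=\tr\big(P(2B+I)\big),\qquad m\leq N\leq2m.
\]
In the hemisphere, $N=w\big(\alpha-u+(1-u)m/\Phi\big)$.
\item[{\rm(b)}] We have $Lw=0$ and $L(\dot w-w^2)=s^{-1}\delta^2\G$, where the variation is taken with $\omega=-w$. For this choice $\delta B=\dot B$, $\delta\Phi=\dot\Phi$ and $\delta\G=\dot\G$.
\item[{\rm(c)}] If $\xi$ is a Killing field of $\sigma$, then $L(\xi\xi s/s)=-s^{-1}\delta^2\G$, where the variation is taken with $\omega=\xi s/s$.
\end{enumerate}
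\end{lemma}

\begin{proof}
The second derivatives of $\omega$ enter $\delta B$ as $s^2D^2\omega$ in \eqref{eq:GH} and as $sV^{-1}D^2\omega$ in \eqref{eq:GS}. This gives the statements on $a$. To find $N=-L1$, take $\omega=1$. Then $\delta R=R$ and $\delta V=V-1/s$. In $\bH^{n+1}$ we get $\delta B=2B+I$ and $L1=\delta\Phi$. In the hemisphere we get $\delta V=uV$ and $\delta B=(1-u)(I+B)$, so
\[
\frac{\delta\G}{\G}=1-\alpha+u-(1-u)\frac m\Phi,\qquad L1=w\Big(\frac{\delta\G}{\G}-1\Big).
\]
This proves (a).

Now let $s_\lambda$ be a smooth family of solutions of $\dot s=-\G$. At $\lambda=0$ write $\partial_\lambda s_\lambda=s\omega$ and $\partial_\lambda^2s_\lambda=s\omega_2$. Differentiating the equation once and twice gives
\[
L\omega=0,\qquad L\omega_2=-s^{-1}\delta^2\G.
\]
For translations in time, $\omega=-w$ and $\omega_2=-(\dot w-w^2)$, which yields (b). The equation is also invariant under isometries of $\sigma$. Composing $s$ with the flow of $\xi$ yields (c).
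\end{proof}

\section{Preservation of horo-convexity}\label{sec:pres}

For related constrained flows, horo-convexity is known to be preserved in hyperbolic space \cite{CM,AW} and in the sphere \cite{PS,ACP}. Those proofs use maximum principles for tensors. The formulas of Section~\ref{sec:evol} give a scalar argument that covers both geometries and all $\alpha>0$.

\begin{proof}[Proof of Theorems~\ref{thm:H}\,{\rm(a)} and~\ref{thm:S}\,{\rm(a)}]
In the sphere we have $\nabla^2\phi'=uh-\phi'g$ and $\partial_t\phi'=fu$. At a positive spatial minimum of $\phi'$, the first identity and $h>0$ force $u>0$. Hence $\min_{M_t}\phi'$ is nondecreasing, and the solution stays in $\{r\leq r_0\}$.

In either geometry, suppose that $t_0\in(0,T)$ is the first time at which $A_{\bH}-I$ fails to be positive definite. Section~\ref{sec:evol} applies on $[0,t_0)$. Below, $C$ denotes constants that may depend on the smooth solution on $M\times[0,t_0]$.

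The quantities $s$, $1/s$ and $V$ are continuous functions of $(X,\nu_{\bH})$, so they are bounded. So is $|Ds|^2\leq2sV$. The eigenvalues of $I+B^{-1}$ are $\kappa_i$ or $s\kappa_i$, and they are bounded too. It follows from \eqref{eq:m} and Lemma~\ref{lem:L}\,(a) that $\Phi$, $w$ and $|N|$ are bounded. Furthermore,
\begin{equation}\label{eq:semi}
s^{-1}\delta^2\G\geq-C\omega^2\qquad\text{for every }\omega.
\end{equation}
In the sphere this follows from Lemma~\ref{lem:varS}\,(a). In hyperbolic space, Lemma~\ref{lem:varH} and \eqref{eq:convex} give
\[
s^{-1}\delta^2\G\geq(\delta\Phi)^2/\Phi+4\omega\,\delta\Phi\geq-4\Phi\omega^2.
\]

For orthonormal $e_1,e_2\in\bR^{n+1}$, let $\xi$ be the lift to $M$ of the Killing field $\langle\theta,e_1\rangle e_2-\langle\theta,e_2\rangle e_1$ of $\bS^n$. Since $|\xi|\leq1$, the function $\xi s/s$ is bounded. By Lemma~\ref{lem:L}\,(c) and \eqref{eq:semi}, the function $y=\xi\xi s/s$ satisfies $Ly\leq C$. At a positive spatial maximum this gives $\dot y\leq C(1+y)$. Hence $y\leq C$ on $[0,t_0)$, uniformly in $e_1$ and $e_2$.

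Given $p\in M$ and a $\sigma$-unit vector $e$ at $p$, take $e_1=\theta(p)$ and $e_2=d\theta(e)$. The orbit of $\xi$ through $p$ is then a geodesic, so $\xi\xi s=D^2s(e,e)$ at $p$. We conclude that $R\leq CI$. By Lemma~\ref{lem:support}\,(a), $A_{\bH}-I\geq C^{-1}I$ on $[0,t_0)$. This contradicts the choice of $t_0$.
\end{proof}

The results of Section~\ref{sec:evol} are therefore available on the whole interval $[0,T)$.

\section{Proof of the Harnack inequalities}\label{sec:harnack}

In each of the three proofs we consider a function $Q$ that tends to $+\infty$ uniformly as $t\to0$. If $Q$ were not positive on $M\times(0,T)$, it would have a first zero. At that point $LQ\leq0$ by Lemma~\ref{lem:L}\,(a). So it suffices to show that $LQ>0$ at every zero of $Q$.

\subsection{General speeds in hyperbolic space}
Here $w=f=\Phi$. Lemmas~\ref{lem:varH} and~\ref{lem:L} give $Lf=0$ and
\begin{align}
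L(\dot f-f^2)&=d^2\Phi[\dot B,\dot B]-4f\dot f+Nf^2+s^2(\tr P)|Df|^2,\label{eq:Lfdot}\\
L(f^2)&=Nf^2-2s^2P(Df,Df).\label{eq:Lf2}
\end{align}

\begin{proof}[Proof of Theorem~\ref{thm:H}\,{\rm(b)}]
Let
\[
Q:=\dot f-\frac12f(f-f_0)+\frac\gamma tf=(\dot f-f^2)+\frac12f^2+\Big(\frac{f_0}2+\frac\gamma t\Big)f.
\]
By \eqref{eq:Lfdot} and \eqref{eq:Lf2},
\[
LQ=d^2\Phi[\dot B,\dot B]-4f\dot f+\frac32Nf^2+s^2\big((\tr P)|Df|^2-P(Df,Df)\big)-\frac{\gamma f}{t^2}.
\]
The gradient term is nonnegative because $P>0$. We apply \eqref{eq:convex}, together with $N\geq m$ and $(\alpha+1)/\alpha\geq1/\gamma$, and obtain
\begin{equation}\label{eq:LQ}
LQ\geq\Big(\frac{\dot f^2}{\gamma f}-\frac{\gamma f}{t^2}\Big)+\frac2m\Big(\frac{mf}2-\dot f\Big)\Big(\frac{3mf}2-\dot f\Big).
\end{equation}

At a zero of $Q$ we have $\dot f=\frac12f(f-f_0)-\gamma f/t$. Expanding the square shows that the first bracket in \eqref{eq:LQ} is at least $-f(f-f_0)/t$. Since $m\geq f-f_0$ by \eqref{eq:m}, we also have
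\[
\frac{mf}2-\dot f\geq\frac{\gamma f}t,\qquad\frac{3mf}2-\dot f\geq mf.
\]
As $\gamma\geq1/2$, it follows that
\[
LQ\geq-\frac{f(f-f_0)}t+\frac{2\gamma f^2}t\geq\frac{ff_0}t>0.
\]
Thus $Q>0$, and \eqref{eq:HarnackH} follows from \eqref{eq:dot}.
\end{proof}

\subsection{The mean curvature flow in hyperbolic space}
For $f=H$ we have $\Phi=n+\tr B^{-1}$ and $P=B^{-2}$. Hence
\begin{equation}\label{eq:NH}
N=2\tr B^{-1}+\tr B^{-2}>2(H-n).
\end{equation}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:d2H}
d^2\Phi[\dot B,\dot B]=2\tr\big(B^{-1}\dot BB^{-1}\dot BB^{-1}\big)
\geq\frac{2\big(\tr(B^{-2}\dot B)\big)^2}{\tr B^{-1}}=\frac{2\dot H^2}{H-n}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:H}\,{\rm(c)}]
The function $b(t)=n/(e^{2nt}-1)$ solves $b'=-2b(b+n)$. Let
\[
Q:=\dot H-(H-n)(H-b)=(\dot H-H^2)+(n+b)H-nb.
\]
Since $H>n$ on $M_0$, we have $Q\to+\infty$ as $t\to0$. From \eqref{eq:Lfdot}, $LH=0$ and $L1=-N$ we get
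\[
LQ\geq d^2\Phi[\dot B,\dot B]-4H\dot H+N(H^2+nb)+b'(H-n).
\]
At a zero of $Q$ we have $\dot H=(H-n)(H-b)$. Then \eqref{eq:NH} and \eqref{eq:d2H} give
\[
\frac{LQ}{H-n}>2(H-b)^2-4H(H-b)+2H^2+2nb+b'=2b^2+2nb+b'=0.
\]
Thus $Q>0$, which proves \eqref{eq:HarnackMCF}.
\end{proof}

\subsection{Flows in the sphere}

\begin{proof}[Proof of Theorem~\ref{thm:S}\,{\rm(b)} and {\rm(c)}]
Take $\omega=-w$ in Lemma~\ref{lem:varS}. Since $\G=sw$ and $\dot s=-sw$, we have $q=\dot\G/\G=(\dot w-w^2)/w$. We claim that
\begin{equation}\label{eq:claim}
\frac{\delta^2\G}\G\geq\frac{q^2-(kf_0)^2}\gamma,
\end{equation}
with constants as in the theorem. For $\alpha=1$ this is Lemma~\ref{lem:varS}\,(b), with $k=0$.

For general $\alpha$ we use Lemma~\ref{lem:varS}\,(a). At points where $m/\Phi\geq2k_1/\varrho$, it gives \eqref{eq:claim} for every $k$. At all other points, \eqref{eq:m} implies $\Phi\leq f_0e^{2k_1/\varrho}$. Since $1/s=(1-u)V\leq2V$, at such points
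\[
w=s^{-\alpha}V\Phi\leq k_2f_0,\qquad k_2:=2^\alpha(\cos r_0)^{-1-\alpha}e^{2k_1/\varrho}.
\]
So \eqref{eq:claim} holds everywhere with $k=k_2\sqrt{\gamma k_1}$.

Now fix $K>kf_0$ and let $Q:=\dot w-w^2+(\gamma/t+K)w$. At a zero of $Q$ we have $q=-(\gamma/t+K)$. Lemma~\ref{lem:L}\,(b) and \eqref{eq:claim} then give
\[
LQ=w\Big(\frac{\delta^2\G}\G-\frac\gamma{t^2}\Big)
\geq w\Big(\frac{(\gamma/t+K)^2-K^2}\gamma-\frac\gamma{t^2}\Big)=\frac{2Kw}t>0.
\]
Hence $Q>0$. Letting $K\searrow kf_0$ and using \eqref{eq:conf} and \eqref{eq:dot}, we obtain \eqref{eq:HarnackS}.
\end{proof}

The constant $\gamma$ in Theorem~\ref{thm:S}\,(c) cannot be chosen independently of $r_0$. Indeed, for $\alpha=1$ a shrinking sphere centered at $\mathcal O$ has
\[
w=\frac{f_0}{\sin r},\qquad\frac{\dot w-w^2}w=f_0\,\frac{\cos^2r-\sin r}{\sin^2r}.
\]
The last expression is a fixed negative number when $r=\pi/3$, and the time needed to reach this radius tends to infinity as $r_0\to\pi/2$.

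\section{Curvature estimates and the role of horo-convexity}\label{sec:cons}

\subsection{Bounds for the speed}
At each point of $M$, the Harnack inequalities are Riccati inequalities in time. A large speed would force blow-up before the time $T$.

\begin{proof}[Proof of Corollary~\ref{cor:speed}]
Fix a point of $M$ in the parametrization of Lemma~\ref{lem:scalar}, and set $y=f-f_0-2\gamma/t$. Whenever $y>0$, inequality \eqref{eq:HarnackH} gives
\[
\dot y\geq\tfrac12fy\geq\tfrac12y(y+f_0).
\]
The corresponding equation has the solutions $y_{T'}(t)=f_0/(e^{f_0(T'-t)/2}-1)$, which blow up at $T'$. If $y(t_1)>y_T(t_1)$, then $y(t_1)=y_{T'}(t_1)$ for some $T'\in(t_1,T)$. By comparison, $y$ is unbounded on $[t_1,T')$. This contradicts smoothness, so $y\leq y_T$.

For $f=H$, take $y=H-n-b(t)$ with $b=n/(e^{2nt}-1)$. Whenever $y>0$, \eqref{eq:HarnackMCF} gives
\[
\dot y\geq(y+b)(y+n)-b'\geq y(y+n).
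\]
The same comparison shows that $y\leq n/(e^{n(T-t)}-1)$. In the sphere, $y=w-\gamma/t-kf_0$ satisfies $\dot y\geq wy\geq y^2$ whenever $y>0$. Hence $y\leq1/(T-t)$.
\end{proof}

Integrating along a path, as in \cite{Ham}, we can also compare different points.

\begin{cor}[Integrated Harnack inequality]
Let $x$ be as in Theorem~\ref{thm:H}\,{\rm(c)}. Let $p_1,p_2\in M$ and $0<t_1<t_2<T$, and let $d$ be the distance from $p_1$ to $p_2$ in the metric $g(t_1)$. Then, in the normal parametrization,
\[
\frac{H(p_2,t_2)-n}{H(p_1,t_1)-n}\geq
e^{2n(t_2-t_1)}\Big(\frac{e^{2nt_1}-1}{e^{2nt_2}-1}\Big)^{1/2}\exp\Big(-\frac{d^2}{4(t_2-t_1)}\Big).
\]
\end{cor}

\begin{proof}
Let $\zeta:[t_1,t_2]\to M$ be a minimizing $g(t_1)$-geodesic from $p_1$ to $p_2$. Since $\partial_tg=-2Hh\leq0$, we have $|\zeta'|_{g(t)}\leq d/(t_2-t_1)$. Since $0<S\leq(H-n)g$,
\[
S^{-1}(\nabla H,\nabla H)+dH(\zeta')\geq-\tfrac14S(\zeta',\zeta')\geq-\tfrac14(H-n)|\zeta'|^2.
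\]
Combining this with \eqref{eq:HarnackMCF} and $H>n$ gives
\[
\frac d{dt}\log\big(H(\zeta(t),t)-n\big)\geq n-\frac n{e^{2nt}-1}-\frac{d^2}{4(t_2-t_1)^2}.
\]
The claim follows by integration.
\end{proof}

\subsection{Failure in the convex class}
It is well known that the mean curvature flow in hyperbolic space need not preserve convexity; see for instance the discussion in \cite[Section~1]{CS}. We use this to rule out \eqref{eq:Hamilton} for strictly convex solutions, even with additional lower-order terms.

\begin{prop}\label{prop:example}
Let $n\geq2$. There are $t_0>0$ and a smooth mean curvature flow $x:\bS^n\times[0,t_0]\to\bH^{n+1}$ which is strictly convex for $t<t_0$ and satisfies
\[
\min_{M_t}\big(\partial_tH-h^{-1}(\nabla H,\nabla H)\big)\longrightarrow-\infty\qquad\text{as }t\nearrow t_0.
\]
\end{prop}

\begin{proof}
Fix $a>0$, and let $Z$ be the hypersurface with boundary given by
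\[
X(\rho,\vartheta)=(\sinh a\cosh\rho\;\vartheta,\ \sinh\rho,\ \cosh a\cosh\rho),
\qquad1\leq\rho\leq2,\quad\vartheta\in\bS^{n-1}.
\]
Its unit normal is $(\cosh a\;\vartheta,0,\sinh a)$. The $\rho$-lines are unit speed geodesics of $\bH^{n+1}$, and $\partial_\rho$ spans the kernel of $h$. The other principal curvatures equal $\coth a/\cosh\rho$. On $Z$ we therefore have
\begin{equation}\label{eq:Z}
H=\frac{(n-1)\coth a}{\cosh\rho},\qquad\partial_\rho H\neq0,\qquad
\partial_\rho^2H-H=-\frac{2H}{\cosh^2\rho}<0.
\end{equation}

In the Klein model $y=X'/V$, the set $Z$ is a compact piece of a Euclidean round cylinder inside the unit ball. Attaching two short rotationally symmetric caps, we obtain a smooth closed convex hypersurface $\Sigma\supset Z$ in the ball, with positive principal curvatures on $\Sigma\setminus Z$. In this model the Euclidean and hyperbolic second fundamental forms differ by a positive factor, so these properties hold for both metrics.

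Let $\chi$ be the gauge function of the body bounded by $\Sigma$ with respect to an interior point. For small $\varepsilon>0$, the hypersurfaces $\Sigma^\varepsilon=\{\chi+\varepsilon|y|^2=1\}$ have positive principal curvatures, and they converge smoothly to $\Sigma$ as $\varepsilon\to0$. By short-time existence and continuous dependence on the initial data, their mean curvature flows exist on a common time interval. There they converge smoothly to the flow $\Sigma_t$ starting from $\Sigma$.

Along the flow,
\[
\partial_th^i_j=\nabla^i\nabla_jH+H\big((h^2)^i_j-\delta^i_j\big).
\]
By \eqref{eq:Z}, $\partial_th(\partial_\rho,\partial_\rho)<0$ on $Z$ at $t=0$. Thus $\Sigma_t$ has a negative principal curvature for all small $t>0$. It follows that the flow of $\Sigma^\varepsilon$ first loses strict convexity at a time $t_\varepsilon>0$, and that $t_\varepsilon\to0$.

Choose a point $p_\varepsilon$ and a unit vector $e_\varepsilon$ in the kernel of $h$ at $(p_\varepsilon,t_\varepsilon)$. Every limit of $(p_\varepsilon,e_\varepsilon)$ consists of a point of $Z$ and the vector $\pm\partial_\rho$. By \eqref{eq:Z}, we can fix $\varepsilon$ so small that $dH(e_\varepsilon)\neq0$ at $(p_\varepsilon,t_\varepsilon)$. Put $t_0=t_\varepsilon$. At $p_\varepsilon$, the Cauchy--Schwarz inequality gives
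\[
h^{-1}(\nabla H,\nabla H)\geq\frac{dH(e_\varepsilon)^2}{h(e_\varepsilon,e_\varepsilon)}\longrightarrow\infty\qquad\text{as }t\nearrow t_0,
\]
while $\partial_tH$ stays bounded.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACP} S.~Albert-Nicl\`os, E.~Cabezas-Rivas and S.~Pan, \emph{The quermassintegral preserving curvature flow for horo-convex hypersurfaces in the sphere}, arXiv:2608.10745 (2026).

\bibitem{And94} B.~Andrews, \emph{Harnack inequalities for evolving hypersurfaces}, Math. Z. \textbf{217} (1994), 179--197.

\bibitem{And07} B.~Andrews, \emph{Pinching estimates and motion of hypersurfaces by curvature functions}, J. Reine Angew. Math. \textbf{608} (2007), 17--33.

\bibitem{ACW} B.~Andrews, X.~Chen and Y.~Wei, \emph{Volume preserving flow and Alexandrov--Fenchel type inequalities in hyperbolic space}, J. Eur. Math. Soc. \textbf{23} (2021), 2467--2509.

\bibitem{AW} B.~Andrews and Y.~Wei, \emph{Quermassintegral preserving curvature flow in hyperbolic space}, Geom. Funct. Anal. \textbf{28} (2018), 1183--1208.

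\bibitem{BI} P.~Bryan and M.~N.~Ivaki, \emph{Harnack estimate for mean curvature flow on the sphere}, Asian J. Math. \textbf{24} (2020), 165--176.

\bibitem{BIS1} P.~Bryan, M.~N.~Ivaki and J.~Scheuer, \emph{Harnack inequalities for evolving hypersurfaces on the sphere}, Comm. Anal. Geom. \textbf{26} (2018), 1047--1077.

\bibitem{BIS2} P.~Bryan, M.~N.~Ivaki and J.~Scheuer, \emph{Harnack inequalities for curvature flows in Riemannian and Lorentzian manifolds}, J. Reine Angew. Math. \textbf{764} (2020), 71--109.

\bibitem{BL} P.~Bryan and J.~Louie, \emph{Classification of convex ancient solutions to curve shortening flow on the sphere}, J. Geom. Anal. \textbf{26} (2016), 858--872.

\bibitem{CM} E.~Cabezas-Rivas and V.~Miquel, \emph{Volume preserving mean curvature flow in the hyperbolic space}, Indiana Univ. Math. J. \textbf{56} (2007), 2061--2086.

\bibitem{CS} E.~Cabezas-Rivas and J.~Scheuer, \emph{The quermassintegral preserving mean curvature flow in the sphere}, Anal. PDE \textbf{17} (2024), 3589--3621.

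\bibitem{Chow} B.~Chow, \emph{On Harnack's inequality and entropy for the Gaussian curvature flow}, Comm. Pure Appl. Math. \textbf{44} (1991), 469--483.

\bibitem{EGM} J.~M.~Espinar, J.~A.~G\'alvez and P.~Mira, \emph{Hypersurfaces in $\mathbb H^{n+1}$ and conformally invariant equations: the generalized Christoffel and Nirenberg problems}, J. Eur. Math. Soc. \textbf{11} (2009), 903--939.

\bibitem{Ger} C.~Gerhardt, \emph{Curvature problems}, Series in Geometry and Topology, vol.~39, International Press, 2006.

\bibitem{Ham} R.~S.~Hamilton, \emph{Harnack estimate for the mean curvature flow}, J. Differential Geom. \textbf{41} (1995), 215--226.

\bibitem{PS} S.~Pan and J.~Scheuer, \emph{The quermassintegral inequalities for horo-convex domains in the sphere}, arXiv:2512.12565 (2025).

\end{thebibliography}

\end{document}
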